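\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\bJ}{\mathbf J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}

\begin{document}
\title[Varieties with degenerate Gauss image]{A structure theorem for varieties with degenerate Gauss image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the projective varieties with degenerate Gauss image whose focal hypersurfaces, possibly reducible and non-reduced, are in general position. If the focal hypersurfaces of the variety, or those of its dual, have no linear component, then the variety is a projection of a linear section of a join. The factors of the join are varieties with non-degenerate Gauss map, hypersurfaces, and higher secant varieties of Scorza varieties. With linear components on both sides, such a description holds up to contact of any order, but need not hold exactly.
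\end{abstract}

\maketitle

\section{Introduction}

The surfaces whose tangent planes depend on one parameter have been known since Euler and Monge: they are the cones and the tangent developables. One would like to have a construction of the same kind in every dimension.

Let $X\subset\PP(V)$ be a projective variety of dimension $n$. Its \emph{Gauss rank} $r$ is the dimension of the family of its embedded tangent spaces, and $X$ has \emph{degenerate Gauss image} if $r<n$. A general tangent space then touches $X$ along a linear space $\Lambda$ of dimension $n-r$. This space carries a hypersurface $F_\Lambda$ of degree $r$, the focal scheme. When the dual variety $X^*$ has the expected dimension, it has the same Gauss rank and provides a second focal scheme $F^*_\Lambda$.

Griffiths and Harris (\cite{GH}) proposed that all these varieties are built up from cones and developables. It was observed in \cite{AGL} that hypersurfaces have to be added to the list. Akivis and Goldberg (\cite{AG1}) proved that $X$ is foliated by cones, hypersurfaces and torsal varieties, under assumptions which rule out multiple non-linear focal components, and they asked whether such components can occur. Mezzetti and Tommasi (\cite{MT}) found them on secant varieties of Severi and Scorza varieties, characterized the Severi examples, and pointed out the lack of a general structure theorem. Related work includes the classification for $r=2$ (\cite{P}), the study of twisted cones (\cite{AG2}) and the duality theory of \cite{R}.

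A foliation does not tell how its leaves fit together. In this article we show that they fit together as in a join. We say that a variety is \emph{derived} from $Y$ if it is a projection of a linear section of $Y$, or of a cone over $Y$, both operations being transversal in the sense of Definition \ref{def:derived}. We denote by $D_m(d,e)$, for $m=1,2,4$, the variety of $d$-secant $(d-1)$-planes of
\[
v_2(\PP^{d+e-1}),\qquad \PP^{d+e-1}\times\PP^{d+e-1},\qquad \mathbb G(1,2d+2e-1)
\]
respectively. The two series of examples in \cite[\S4]{MT} are $D_m(2,e)$ and $D_m(d,1)$.

We assume that the foci of $X$ are \emph{in general position} (Definition \ref{def:gp}). This is a condition on the second fundamental form along one general fibre. It asks that the components of $F_\Lambda$ and of $F_\Lambda^*$ correspond bijectively, that they meet properly, and that their singularities be small compared with their multiplicities. The number of components, their degrees and their multiplicities can all be arbitrarily large. Our main result, Theorem \ref{thm:main}, has two parts.

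\begin{itemize}
\item[-] \emph{If $F_\Lambda$ or $F^*_\Lambda$ has no linear component, then $X$ is derived from a join with one factor for each focal component. Each factor is a variety with non-degenerate Gauss map, a hypersurface dual to such a variety, or one of the varieties $D_m(d,e)$.}
\item[-] \emph{In every case $X$ has contact of arbitrarily high order along $\Lambda$ with varieties derived from joins of Veronese varieties, discriminants, osculating developables of rational normal curves, and varieties $D_m(d,e)$.}
\end{itemize}

Conversely, general varieties derived from such joins have foci in general position, provided the fibres and the codimension are not too small (Example \ref{ex:converse}). To our knowledge the theorem is new even when $F_\Lambda$ is reduced (Corollary \ref{cor:reduced}). For a single focal component it gives a counterpart, for the varieties $D_m(d,e)$, of the uniqueness theorem \cite[Theorem 3.3]{MT} (Corollary \ref{cor:scorza}). It does not cover varieties with special foci, such as twisted cones.

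The proof compares $X$ with a model order by order, as is usual in projective rigidity (see \cite{L}). Our local equations are those of a system of conservation laws with additional conserved densities; for congruences of lines this point of view is due to Agafonov and Ferapontov (\cite{AF}). When all foci are simple and linear one is dealing with conjugate nets, and the second statement above is then close to their description by an infinite Grassmannian in \cite{D+}.

The article is organized as follows. In \S\ref{sec:foci} we define general position, decompose the tangent space to the Gauss image and introduce the models. In \S\ref{sec:linear} we solve the linearized problem. The structure theorem is proved in \S\ref{sec:main}. The examples of \S\ref{sec:examples} show that the restriction on linear components cannot be removed, nor can a restriction that we impose on focal conics.

\subsection{Notations and conventions}
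We work over $\CC$, and varieties are integral. A hypersurface in $\PP^k$ is \emph{$m$-smooth} if $k\ge m+1$ and its section by a general $(m+1)$-plane is smooth. The join of varieties $X_i\subset\PP(V_i)$ is taken in $\PP(\bigoplus V_i)$; its dual is the join of the $X_i^*$. We often regard focal schemes as affine cones. We allow $r=n$, so that all statements can be dualized.

\section{The two focal schemes and their multiplicities}\label{sec:foci}

Let $\Lambda=\PP(L)$ be a general fibre of the Gauss map. Write $V=L\oplus M\oplus Q$, where $\PP(L\oplus M)$ is the tangent space along $\Lambda$, and put $N=Q^*$. We parametrize the nearby fibres $L_v$ by a neighbourhood of $0$ in a vector space $E$ of dimension $r$. The space $L_v$, and the annihilator $N_v$ of the corresponding tangent space, consist of the vectors
\[
\tilde x=x+f_x(v)+k_x(v),\qquad \tilde\xi=\xi-f^*_\xi(v)+k^*_\xi(v)\qquad(x\in L,\ \xi\in N).
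\]
Here $f_x,k_x,f_\xi^*,k_\xi^*$ vanish at $0$ and take values in $M,Q,M^*,L^*$ respectively. From $\la\tilde\xi,\tilde x\ra=\la\tilde\xi,d\tilde x\ra=0$ we get $\xi(dk_x)=\la f^*_\xi,df_x\ra$. Hence $f$ and $f^*$ determine $X$, and they satisfy
\begin{equation}\label{eq:system}
\la df^*_\xi\wedge df_x\ra=0\qquad(x\in L,\ \xi\in N).
\end{equation}

Put $C_x=df_x(0)$ and $D_\xi=df^*_\xi(0)$. The map $C_x$ is invertible for general $x$. We always assume that the same holds for $D_\xi$; one says that $X$ is \emph{dually non-degenerate}. The spaces $N_v$ are then the Gauss fibres of $X^*$, and the focal schemes are
\[
F_\Lambda=\{\det C_x=0\}\subset L,\qquad F^*_\Lambda=\{\det D_\xi=0\}\subset N.
\]
A holomorphic solution of \eqref{eq:system}, linear in $x$ and $\xi$, vanishing at $0$ and with some $C_{x_0}$ and $D_{\xi_0}$ invertible, will be called a \emph{system}. Every system defines an analytic germ of variety with Gauss fibres $L_v$.

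We identify $M$ and $M^*$ with $E$ by $C_{x_0}$ and $D_{\xi_0}$. By \eqref{eq:system}, the pairing $\la\,,\ra$ becomes a non-degenerate symmetric form on $E$, the operators $C_x$ and $D_\xi$ are self-adjoint, and $C_xD_\xi=D_\xi C_x$. A change of the parameter $v$ \emph{normalizes} the system so that $f_{x_0}(v)=v$.

\begin{defn}\label{def:derived}
Let $Y$ be dually non-degenerate, with a Gauss fibre $\wt\Lambda$ and tangent space $\mathbb T$ along it. Let $\Pi_0\subset\Pi$ be linear spaces such that:
\begin{itemize}
\item[-] $\Pi$ and $\wt\Lambda$ span the ambient space, and $\Pi$ contains a non-focal point of $\wt\Lambda$;
\item[-] $\Pi_0\cap\mathbb T=\emptyset$, and $\Pi_0$ lies in a non-focal hyperplane through $\mathbb T$.
\end{itemize}
The projection from $\Pi_0$ of the component of $Y\cap\Pi$ through $\wt\Lambda\cap\Pi$ is said to be \emph{derived} from $Y$. We allow $Y$ to be replaced first by a cone over it, and its ambient space to be enlarged.
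\end{defn}

In a suitable splitting, this just restricts the system of $Y$ to subspaces of its spaces $L$ and $N$. The Gauss rank is preserved, and if $X$ is derived from $Y$ then $X^*$ is derived from $Y^*$.

Let $G_i=\{g_i=0\}$ and $G_j^*=\{g^*_j=0\}$ be the reduced irreducible components of $F_\Lambda$ and $F^*_\Lambda$, of degrees $d_i$ and $e_j$. We call $G_i$ and $G_j^*$ \emph{linked} if $\ker C_x\cap\ker D_\xi\ne0$ for general $x\in G_i$ and $\xi\in G_j^*$.

The space $E$ is a module over the tensor product of the free algebras on $L$ and on $N$. Its composition factors have the form $U\ot W$, where the $C_x$ act irreducibly on $U$ and the $D_\xi$ act irreducibly on $W$. Thus $G_i$ and $G_j^*$ are linked if and only if, for some factor, $g_i$ divides $\det(C_x|U)$ and $g_j^*$ divides $\det(D_\xi|W)$.

Suppose that linking is a bijection $G_i\leftrightarrow G_i^*$, $1\le i\le t$. Then each factor belongs to one index $i$, and its two determinants are $g_i^{\rho}$ and $(g_i^*)^{\rho^*}$. Let $m_i$ be the sum of the products $\rho\rho^*$ over the factors belonging to $i$. We obtain
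\[
F_\Lambda=\sum m_ie_i\,G_i,\qquad F^*_\Lambda=\sum m_id_i\,G^*_i,\qquad r=\sum m_id_ie_i .
\]

\begin{defn}\label{def:gp}
The foci of $X$ are \emph{in general position} if $X$ is dually non-degenerate and the following conditions hold.
\begin{itemize}
\item[(P1)] Linking is a bijection.
\item[(P2)] If $d_i=1$ or $e_i=1$, then $m_i=1$. Otherwise $G_i$ and $G_i^*$ are $m_i$-smooth.
\item[(P3)] Any three of the cones $G_i$ meet in codimension $3$ in $L$, or any three of the cones $G_i^*$ meet in codimension $3$ in $N$.
\item[(P4)] If $m_i=1$, $d_i=2$ and $e_i\ge4$, then $\dim\PP(N)\ge3$ and a general $3$-plane cuts $G_i^*$ in a surface without points of multiplicity $\ge4$. The same holds with $X$ and $X^*$ interchanged.
\end{itemize}
\end{defn}

For cokernels which are vector bundles on $Y$, the inequality in the next lemma is a case of a theorem of Bruns (\cite{B}).

\begin{lem}\label{lem:chern}
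Let $c$ be a $u\times u$ matrix of linear forms on $\PP^{m+1}$ with $\det c=g^\rho$, where $Y=\{g=0\}$ is smooth of degree $d\ge2$. Then $m\le2\rho$. If $m=4$ and $\rho=2$, then $c$ is not symmetric.
\end{lem}

\begin{proof}
Let $\cF$ be the cokernel of $c\colon\OO(-1)^u\to\OO^u$, and let $\varepsilon=\sum_j[I_Y^j\cF/I_Y^{j+1}\cF]\in K(Y)$. The self-intersection formula gives
\begin{equation}\label{eq:K}
\varepsilon-\varepsilon(-d)=u\,(1-[\OO_Y(-1)]).
\end{equation}
The pairs $(p,z)$ with $p\in Y$ and $z\notin\mathbb T_pY$ form an affine bundle $Y'$ over $Y$. The stalks at $p$ of the restrictions of $\cF$ to the lines $pz$ have length $\rho$, so they form a vector bundle $\mathcal E$ of rank $\rho$ on $Y'$. The map from the universal line over $Y'$ to $\PP^{m+1}$ is smooth along the section $p$. Hence $[\mathcal E]$ is the pull-back of $\varepsilon$, and the Chern classes of $\varepsilon$ and $\varepsilon(-d)$ vanish in degrees $>\rho$.

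Suppose $m>2\rho$. By the Lefschetz theorem, $c(\varepsilon)=P(h)$ and $c(\varepsilon(-d))=P_1(h)$ are polynomials of degree $\le\rho$ in the hyperplane class. By \eqref{eq:K}, $(1-h)^uP\equiv P_1 \bmod h^{2\rho+2}$. Since $u=\rho d>\rho$, the derivative of order $\rho+1$ of $(1-h)^uP$ is $(1-h)^{u-\rho-1}$ times a non-zero polynomial of degree $\le\rho$. It cannot be divisible by $h^{\rho+1}$, a contradiction.

Now let $m=4$, $\rho=2$ and $c$ symmetric. The residue of $c^{-1}$ along the line $pz$ defines on each fibre of $\mathcal E$ a non-degenerate symmetric form, up to a scalar. As $Y'$ is simply connected, the isotropic lines split $\mathcal E$ into two line bundles. Their classes are $t_1h$ and $t_2h$, with $t_j\in\mathbb Z$. By \eqref{eq:K},
\[
\sum_{j=1}^2 \exp\Big(\big(t_j-\tfrac{d-1}2\big)h\Big)\equiv 2d\,\frac{\sinh(h/2)}{\sinh(dh/2)}\mod h^4 .
\]
The coefficient of $h^2$ gives $\sum(t_j-\frac{d-1}2)^2=(1-d^2)/6<0$, which is absurd.
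\end{proof}

\begin{prop}\label{prop:dec}
Assume {\rm(P1)} and {\rm(P2)}. Then $m_i\in\{1,2,4\}$, and $E$ is an orthogonal sum of submodules $E_1,\dots,E_t$, where
\[
E_i=U_\alpha\ot W_\alpha\quad(m_i=1,4),\qquad E_i=(U_\alpha\ot W_\alpha)\oplus(U_{\alpha'}\ot W_{\alpha'})\quad(m_i=2).
\]
The modules $U_\alpha$ are simple and pairwise non-isomorphic, and so are the $W_\alpha$. Their dimensions are $d_i$ and $e_i$ if $m_i\le2$, and $2d_i$ and $2e_i$ if $m_i=4$.

Put $\alpha'=\alpha$ if $m_i\ne2$. The form $\la\,,\ra$ on $E_i$ is the product of perfect pairings $\omega$ on $U_\alpha\times U_{\alpha'}$ and on $W_\alpha\times W_{\alpha'}$, for which the $C_x$ and the $D_\xi$ are self-adjoint. These pairings are symmetric if $m_i=1$ and skew if $m_i=4$.
\end{prop}

\begin{proof}
Since $E$ is self-dual, $U^*\ot W^*$ is a composition factor whenever $U\ot W$ is. If $U\simeq U^*$, Schur's lemma gives a symmetric or skew pairing on $U$. It turns $C_x|U$ into a matrix of linear forms with the same symmetry. If moreover $\rho=1$, this matrix is symmetric, because its determinant is not a square. In that case, if $d_i\ge2$, the hypersurface $G_i$ is not $2$-smooth, since symmetric matrices of corank $\ge2$ have codimension $3$. The same remarks apply to $W$. They settle the case $m_i=1$.

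Let $m_i\ge2$. By Lemma \ref{lem:chern}, each factor belonging to $i$ has $\rho,\rho^*\ge m_i/2$. Since $\sum\rho\rho^*=m_i$, we get $m_i=2$ or $4$. If $m_i=4$ there is one factor, with $\rho=\rho^*=2$. It is self-dual, and the pairings are skew by the lemma. If $m_i=2$, a single factor would be self-dual with $\rho=1$ or $\rho^*=1$, which we have just excluded. So there are two factors, both with $\rho=\rho^*=1$. In each of them $U\not\simeq U^*$ and $W\not\simeq W^*$, and they are dual to each other.

Thus two distinct composition factors of $E$ differ in both tensor components. By the K\"unneth formula there are no extensions between them, so $E$ is semisimple. The description of the form follows from Schur's lemma.
\end{proof}

Let $\wt L_i$ (resp.\ $\wt N_i$) be the space of self-adjoint operators on $E_i$ commuting with all $D_\xi$ (resp.\ all $C_x$). Through $\omega$, the space $\wt L_i$ is $S^2U_\alpha^*$, $U_\alpha^*\ot U_{\alpha'}^*$ or $\bigwedge^2U_\alpha^*$ according as $m_i=1,2,4$, and similarly for $\wt N_i$.

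We now attach models to these data. Fix $s\ge2$. For each $i$ we define a graded vector space $V_i$, on which $E_i$ acts by commuting operators of degree $1$. Let $Y_i\subset\PP(V_i)$ be the variety swept out by the spaces $\exp(v)V_i^{<0}$, $v\in E_i$. Its tangent spaces are the $\exp(v)V_i^{\le0}$.

\begin{itemize}
\item[(a)] If $d_i,e_i\ge2$, put $H_\alpha=U_\alpha^*\oplus W_\alpha$ and let $U_\alpha\ot W_\alpha=\mathrm{Hom}(U_\alpha^*,W_\alpha)$ act on it. Take $V_i=S^2H_\alpha$, $H_\alpha\ot H_{\alpha'}$ or $\bigwedge^2H_\alpha$, in degrees $-1,0,1$. Then $Y_i=D_{m_i}(d_i,e_i)$.
\item[(b)] If $e_i=1<d_i$, take the polynomials of degree $\le s+1$ on $E_i$, with $E_i$ acting by derivation and forms of degree $j$ placed in degree $1-j$. Then $Y_i$ is a discriminant hypersurface.
\item[(c)] If $d_i=1<e_i$, take the dual of the space in (b). Then $Y_i=v_{s+1}(\PP^{e_i})$.
\item[(d)] If $d_i=e_i=1$, take the polynomials of degree $\le2s$ in one variable, in degrees $-s,\dots,s$. Then $Y_i$ is the union of the osculating $(s-1)$-planes of a rational normal curve.
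\end{itemize}

In all cases $V_i^{-1}=\wt L_i$ and $(V_i^1)^*=\wt N_i$. Let $L_0$ and $N_0$ be the kernels of $x\mapsto C_x$ and $\xi\mapsto D_\xi$. Put
\[
\wt V=L_0\oplus V_1\oplus\dots\oplus V_t\oplus N_0^*,
\]
with $L_0$ and $N_0^*$ in degrees $-1$ and $1$, and with $E$ acting trivially on them. Let $J_s\subset\PP(\wt V)$ be the cone with vertex $\PP(L_0)$ over the join of the $Y_i$.

By Proposition \ref{prop:dec} we can embed $L\subset\wt V^{-1}$ and $N\subset(\wt V^1)^*$ so that $\xi(v\cdot w\cdot x)=\la C_xv,D_\xi w\ra$. This form determines the $C_x$ and the $D_\xi$. Therefore the system of $J_s$, restricted to $L$ and $N$, has the same linear terms as the system of $X$.

\section{The linearized problem}\label{sec:linear}

From now on the foci are in general position. An element $\Sigma\in L^*\ot N^*\ot S^\nu E^*$ is called \emph{admissible} of degree $\nu$ if its gradient can be written as
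\begin{equation}\label{eq:adm}
\nabla\Sigma(x,\xi)=C_x\varphi^*_\xi-D_\xi\varphi_x ,
\end{equation}
where $\varphi_x,\varphi^*_\xi\colon E\to E$ are homogeneous of degree $\nu-1$ and depend linearly on $x$ and $\xi$. Setting $x=x_0$, and then $\xi=\xi_0$, shows that $\Sigma$ determines $(\varphi_x,\varphi_\xi^*)$ up to adding a pair $(C_xZ,D_\xi Z)$. Partial derivatives of admissible forms are admissible.

\begin{lem}\label{lem:compare}
Suppose that two systems agree in degrees $<\nu-1$, where $\nu\ge3$. Let $(\varphi,\varphi^*)$ be the term of degree $\nu-1$ in the second minus the first. Then \eqref{eq:adm} holds, where $\Sigma$ is the term of degree $\nu$ in $\la\tilde\xi,\tilde x'\ra$ and the prime refers to the second system.
\end{lem}

\begin{proof}
Since $\la d\tilde\xi,\tilde x\ra=\la\tilde\xi',d\tilde x'\ra=0$, we have
\begin{align*}
d\la\tilde\xi,\tilde x'\ra&=\la d\tilde\xi,\tilde x'-\tilde x\ra+\la\tilde\xi-\tilde\xi',d\tilde x'\ra\\
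&=-\la df^*_\xi,f'_x-f_x\ra+\la f^{*\prime}_\xi-f^*_\xi,df'_x\ra .\qedhere
\end{align*}
\end{proof}

If $T\in\mathrm{End}(\wt V)$ lowers degrees by $\nu-2$, then
\[
\Sigma_T(x,\xi)(v)=\la\exp(v)\xi,\,T\exp(v)x\ra
\]
is admissible of degree $\nu$, as one sees by differentiating. The aim of this section is the converse.

\begin{prop}\label{prop:linear}
Every admissible form of degree $\nu$, with $3\le\nu\le s+1$, is equal to some $\Sigma_T$.
\end{prop}

We need four lemmas. Each has a dual version, obtained by interchanging $L$ and $N$.

\begin{lem}\label{lem:prol}
Let $E'$ be a sum of blocks $E_i$ with $d_i\ge2$. Let $\varphi\colon E'\to E'$ be a homogeneous map such that $C_x\varphi$ is a gradient for every $x$. If $\deg\varphi=1$, then $\varphi\in\bigoplus\wt N_i$. If $\deg\varphi\ge2$, then $\varphi=0$.
\end{lem}

\begin{proof}
The operator $d\varphi$ is self-adjoint and commutes with the $C_x$, so it acts only on the factors $W_\alpha$. In the identity $(\partial_vd\varphi)w=(\partial_wd\varphi)v$, take $v=a\ot b$ and $w=a'\ot b'$, with $a'\in U_\alpha$ not proportional to $a$. We find that $\partial_vd\varphi$ is zero on $W_\alpha$, for every $\alpha$.
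\end{proof}

Let $d_i,e_i\ge2$, and write $d=d_i$, $m=m_i$. Let $Y\subset\PP^{m+1}$ be a general linear section of $G_i$. For $\alpha$ belonging to $i$, the kernels of $C_x|U_\alpha$, $x\in Y$, form a vector bundle $K_\alpha$. Its rank is $1$ if $m\le2$, and $2$ if $m=4$.

\begin{lem}\label{lem:kernel}
Let $\alpha$ and $\beta$ belong to $i$.
\begin{itemize}
\item[(i)] A bilinear form on $U_\alpha\times U_\beta$ vanishing on $K_\alpha\ot K_\beta$ is skew if $\alpha=\beta$ and $m\le2$. In all other cases it is zero.
\item[(ii)] A homomorphism $K_\alpha\ot K_\alpha\to K_\beta$ is zero if $\beta\ne\alpha$. If $\beta=\alpha$, it has the form $a_1\ot a_2\mapsto\lambda(a_2)a_1+\lambda'(a_1)a_2$, with $\lambda,\lambda'\in U_\alpha^*$.
\end{itemize}
\end{lem}

\begin{proof}
The sheaf $\cF_\alpha=K_\alpha^*$ is resolved on $\PP^{m+1}$ by the complex
\[
\cC_\alpha=[\,U_\alpha^*\ot\OO(-1)\to U_\alpha^*\ot\OO\,].
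\]
Hence $H^0(\cF_\alpha)=U_\alpha^*$, and $H^j(\cF_\alpha(l))=0$ for $0<j<m$ and all $l$. Restricting the complex to $Y$ gives $\cF_\alpha^*\simeq\cF_{\alpha'}(1-d)$. In particular $\det\cF_\alpha=\OO_Y(d-1)$ if $m=4$.

Locally the differential of $\cC_\alpha$ is diagonal, with entries $g_i$ and $1$. So a tensor product of $q$ such complexes has homology sheaves
\[
\mathcal H_j=\cF_{\alpha_1}\ot\dots\ot\cF_{\alpha_q}(-jd)\ot\textstyle\bigwedge^j\mathrm{St},
\]
compatibly with permutations. Here $\mathrm{St}$ is the standard $(q-1)$-dimensional representation of the symmetric group. We drop the index $\alpha$ when only one index occurs.

(i) The hypercohomology $\mathbb H^0(\cC_\alpha\ot\cC_\beta)$ is $U_\alpha^*\ot U_\beta^*$. The kernel of its map to $H^0(\cF_\alpha\ot\cF_\beta)$ is $H^1(\mathcal H_1)$. If $\beta\ne\alpha$, then $m=2$ and $\mathcal H_1=\OO_Y(-1)$, so the kernel is zero.

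If $\beta=\alpha$, the symmetric part of the kernel is $H^1(\bigwedge^2\cF(-d))=0$, and the skew part is $H^1(S^2\cF(-d))$. For $m=4$ the latter sits in the exact sequence
\[
\mathbb H^1(S^2\cC(-d))\to H^1(S^2\cF(-d))\to H^3(\OO_Y(-1-d))=0.
\]
The first term vanishes, because $S^2\cC$ is a complex of sums of line bundles on $\PP^5$ in degrees $-2,-1,0$.

(ii) If $m\le2$ and $\beta=\alpha$, the homomorphisms form $H^0(\cF)=U^*$.

If $\beta\ne\alpha$, they form $H^0(\cF^{3}(1-d))$. The surface $Y$ is a complete intersection of $d$ divisors of type $(1,1)$ in $\PP^3\times\PP(U)$. So $\eta=c_1(\cF)$ is nef, $\eta^2=\binom d3$ and $\eta h=\binom d2$. Since $(3\eta-(d-1)h)\eta=-\binom d2<0$, there are no non-zero sections.

If $m=4$, then $\cF\ot\cF\ot\cF^*=\cF\oplus\cF\oplus S^3\cF(1-d)$. The first two summands give the stated maps. The complex $S^3\cC$ has $\mathcal H_1=\cF(-1)$ and $\mathcal H_2=0$, so there is an exact sequence
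\[
\mathbb H^0(S^3\cC(1-d))\to H^0(S^3\cF(1-d))\to H^2(\cF(-d))=0 .
\]
Its first term vanishes, because the complex consists of sums of negative line bundles on $\PP^5$ in degrees $-3,\dots,0$.
\end{proof}

Consider multilinear forms on $E$ with values in $L^*\ot N^*$. Let $\bJ_h$ be the space of those of the shape $\sigma_\xi(v_1,\dots,C_xv_h,\dots,v_\nu)$. Let $\bJ^*_h$ be the space of those of the shape $\sigma_x(v_1,\dots,D_\xi v_h,\dots,v_\nu)$. A symmetric form is admissible if and only if it lies in $\bJ_h+\bJ_h^*$ for all $h$.

\begin{lem}\label{lem:cubic}
Let $\Sigma$ be admissible of degree $3$, and let $i,j,l$ be distinct.
\begin{itemize}
\item[(i)] $\Sigma$ vanishes on $E_i\times E_j\times E_l$.
\item[(ii)] On $E_i\times E_i\times E_j$ it lies in $(\bJ_1\cap\bJ_2\cap\bJ_3^*)+(\bJ^*_1\cap\bJ^*_2\cap\bJ_3)$.
\item[(iii)] If $d_i,e_i\ge2$, then $\Sigma|E_i$ is induced by an admissible form for the pair $(\wt L_i,\wt N_i)$.
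\end{itemize}
\end{lem}

\begin{proof}
Fix indices $\alpha_1,\alpha_2,\alpha_3$. The corresponding component of $\Sigma$ lies in $A\ot A'$, where
\[
A=L^*\ot U^*_{\alpha_1}\ot U^*_{\alpha_2}\ot U^*_{\alpha_3},\qquad A'=N^*\ot W^*_{\alpha_1}\ot W^*_{\alpha_2}\ot W^*_{\alpha_3}.
\]
We have $\bJ_h=I_h\ot A'$ and $\bJ_h^*=A\ot I'_h$ for subspaces $I_h\subset A$ and $I'_h\subset A'$. Put $\mathcal S=\bigcap_h(\bJ_h+\bJ^*_h)$.

By Schur's lemma, $I_1\cap I_2=0$ unless $\alpha_2=\alpha_1'$. In that case it consists of the forms $\omega(C_xa_1,a_2)\lambda(a_3)$. In the situations (i)--(iii) it follows that $I_1\cap I_2\cap I_3=0$, and likewise for the $I_h'$.

Call \emph{relation} a triple $(t_h)$ with $t_h\in I_h$ and $t_1+t_2+t_3=0$. Let $R$ be the space of relations, modulo the span of those in which some $t_h$ is zero. Define $R'$ in the same way, and put
\[
\mathcal S_0=\sum_{\{h,h',h''\}=\{1,2,3\}}\big((I_h\cap I_{h'})\ot I'_{h''}+I_{h''}\ot(I'_h\cap I'_{h'})\big)\subset\mathcal S .
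\]
A vector space with three subspaces is a direct sum of one-dimensional pieces and of planes with three distinct lines. Decompose $A$ and $A'$ in this way. A product of two pieces, one of which is one-dimensional, meets $\mathcal S$ inside $\mathcal S_0$. A product of two planes meets $\mathcal S$ in the line spanned by $t_1\ot t'_2-t_2\ot t_1'$, where $t$ and $t'$ are the relations in the two planes. This formula therefore defines a surjection
\[
R\ot R'\longrightarrow\mathcal S/\mathcal S_0 .
\]

If $\alpha_1=\alpha_2$, the transposition $\tau$ of the first two arguments acts on relations by $t\mapsto(\tau t_2,\tau t_1,\tau t_3)$, and the surjection anticommutes with $\tau$. Our component of $\Sigma$ is $\tau$-invariant. So it lies in $\mathcal S_0$ as soon as
\begin{equation}\label{eq:alt}
R=0,\quad\text{or}\quad R'=0,\quad\text{or}\quad \alpha_1=\alpha_2\text{ and }\tau=-1\text{ on both }R\text{ and }R'.
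\end{equation}
We check \eqref{eq:alt} in the three cases.

In case (i), assume that (P3) holds in $L$. Over the polynomial ring on $L$, form the tensor product of the three two-term complexes given by the $C_x|U_{\alpha_h}^*$. It has length $3$ and is exact outside codimension $3$, so it is acyclic by the Buchsbaum--Eisenbud criterion (\cite[Theorem 20.9]{E}). Relations are its $1$-cycles with constant coefficients, and no non-zero boundary has constant coefficients. Hence $R=0$.

In the other cases write $t_3=\omega(\sigma(a_1,a_2),C_xa_3)$, where $\sigma$ is bilinear with values in $U_{\alpha_3'}$. If $C_xa_1=C_xa_2=0$, the relation gives
\[
C_x\,\sigma(a_1,a_2)=0.
\]

In case (ii), $C_x$ is invertible on $U_{\alpha_3'}$ for general $x\in G_i$, so $\sigma$ vanishes on pairs of kernel vectors. If $d_i=1$ this gives $R=0$. If $e_i=1$ we get $R'=0$ in the same way. Otherwise $\sigma$ vanishes on $K_{\alpha_1}\ot K_{\alpha_2}$.

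In case (iii) we can reorder the indices so that $\alpha_1=\alpha_2$. Then $\sigma$ maps $K_{\alpha_1}\ot K_{\alpha_1}$ to $K_{\alpha_3'}$. By Lemma \ref{lem:kernel}(ii), after subtracting relations with $t_1=0$ or $t_2=0$, it vanishes there too.

Now apply Lemma \ref{lem:kernel}(i). Either $t_3$ must vanish, so that $R=0$, or $\alpha_1=\alpha_2$ and $t_3+\tau t_3=0$, so that $\tau=-1$ on $R$. The same holds for $R'$. This proves \eqref{eq:alt}.

Thus every component under consideration lies in $\mathcal S_0$, which gives (i) and (ii). In case (iii), the formulas defining the elements of $\mathcal S_0$ make sense for all $x\in\wt L_i$ and $\xi\in\wt N_i$, and they still define elements of each $\bJ_h+\bJ_h^*$. Extend all the components in this way and symmetrize.
\end{proof}

\begin{lem}\label{lem:block}
If $d_i,e_i\ge2$, every admissible form of degree $\nu\ge3$ on $E_i$ is $\Sigma_T$ for some $T\in\mathrm{End}(V_i)$.
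\end{lem}

\begin{proof}
We drop the index $i$. If $C_x=0$, then $\Sigma(x,\cdot)=0$ by the dual of Lemma \ref{lem:prol}, and similarly for $\xi$. So we may assume $L\subset\wt L$ and $N\subset\wt N$.

\smallskip
\emph{Step 1: $\Sigma$ extends to an admissible form for $(L,\wt N)$.} Equivalently, for each $D\in\wt N$ there is a map $\psi$ such that $C_x\psi-D\varphi_x$ is a gradient for all $x\in L$. For $\nu=3$ this is Lemma \ref{lem:cubic}(iii).

Let $\nu\ge4$. By induction, the admissible form $\partial_v\Sigma$ has such a map $\psi_v$. By Lemma \ref{lem:prol} it is unique, hence linear in $v$. Put $\Omega(v,w)=\partial_w\psi_v-\partial_v\psi_w$. If $\Omega=0$, then $\psi_v=\partial_v\psi$ for some $\psi$, which has the required property. Now $C_x\Omega(v,w)$ is a gradient for all $x$. So $\Omega=0$ if $\nu\ge5$.

If $\nu=4$, then $\Omega(v,w)\in\wt N$, and by its definition
\[
\Omega(v_1,v_2)v_3+\Omega(v_2,v_3)v_1+\Omega(v_3,v_1)v_2=0 .
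\]
Take $v_h=a_h\ot b_h$. If we can choose $a_3\in U_\alpha$ outside the span of $a_1$ and $a_2$, we find that $\Omega(v_1,v_2)$ is zero on $W_\alpha$. Being self-adjoint, it is then zero on $W_{\alpha'}$ as well. Such a choice is possible for some $\alpha$, unless $m=1$ and $d=2$.

\smallskip
\emph{Step 2: the case $\nu=4$, $m=1$, $d=2$ of Step 1.} Here $L=\wt L$. Write $v=(v_1,v_2)\in W^2$, and view $\xi\in N$ as a symmetric form on $W$. For $a=(a_1,a_2)\in U^*$ put $av=a_1v_1+a_2v_2$. For $b\in W$ let $\partial_{a,b}$ be the derivative along $(-a_2b,a_1b)\in\ker C_{a^2}$. By \eqref{eq:adm},
\[
\partial_{a,b}\Sigma(a^2,\xi)=\xi(\Phi_a,b),
\]
where $\Phi_a\colon E\to W$ is cubic in $v$ and in $a$, and does not depend on $\xi$.

The operator $b\mapsto\partial_{a,b}\Phi_a$ is self-adjoint for all $\xi\in N$, so it is a scalar $t_a(v)$. Since $(\partial_{a,b'}t_a)\,b$ is symmetric in $b$ and $b'$, we have $\partial_{a,b'}t_a=0$. Thus $t_a(v)=\kappa_a(av)$, with $\kappa_a\in S^2W^*$. The function $a\mapsto\kappa_a$ is regular for $a\ne0$ and homogeneous of degree $2$, so it is a quadratic polynomial.

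The forms $\Sigma_T$ of degree $4$ are given by
\[
\Sigma_T(a^2,\xi)=\sum_{j,l}\kappa_{jl}(av)\,\xi(v_j,v_l),
\]
with arbitrary $\kappa_{jl}=\kappa_{lj}\in S^2W^*$. They extend to $\wt N$. Subtracting one of them, we may assume $t_a=0$. Then the same argument gives $\Phi_a(v)=\Psi(av)$, for a cubic map $\Psi\colon W\to W$ independent of $a$. For $a=(1,z)$ we get
\[
\Sigma(a^2,\xi)=\xi(\Psi(v_1+zv_2),v_2)+q_z(v_1+zv_2),
\]
where $q_z$ is a quartic form depending polynomially on $z$. Put $v_1=0$. As the left side has degree $\le2$ in $z$, we obtain $q_z=0$ and
\begin{equation}\label{eq:psi}
\xi(\Psi(y),y)=0\qquad(\xi\in N,\ y\in W).
\end{equation}

It remains to see that $\Psi=0$. If $e\le3$, the linear forms $\xi(y,\cdot)$ span $W^*$ for general $y$, because $N$ contains a net with smooth discriminant. So $\Psi=0$ in this case.

If $e\ge4$, take four general elements of $N$. The $4\times e$ matrix with rows $\xi(y,\cdot)$ drops rank on the union of the kernels of the quadrics of this web. By (P2) and (P4), this union has dimension $\le3$. So the Buchsbaum--Rim complex of the matrix is exact (\cite[Theorem A2.10]{E}), and the matrix has no syzygies of degree $<4$. Hence $\Psi=0$. This completes Step 1.

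\smallskip
\emph{Step 3.} The pair $(L,\wt N)$ again satisfies our hypotheses. By the dual of Step 1 we may now assume $L=\wt L$ and $N=\wt N$.

Let $x\ne0$ and $\xi\ne0$ have minimal rank; such elements span $\wt L$ and $\wt N$. By \eqref{eq:adm}, $\Sigma(x,\xi)$ is invariant under translation by $\ker C_x\cap\ker D_\xi$. So $\Sigma(x,\xi)(v)$ depends only on the pair $(\exp(v)x,\exp(v)\xi)$.

Up to scalars, these pairs lie on a flag variety $\mathcal Z\subset\PP(V_i)\times\PP(V_i^*)$. For $m=1$ it consists of the mutually orthogonal lines $S\subset H$, $S'\subset H^*$. For $m=4$ it consists of the mutually orthogonal planes. For $m=2$ it is a product of two varieties of the first kind. The map $(x,\xi,v)\mapsto(\exp(v)x,\exp(v)\xi)$ induces an affine bundle over the open set where $S\cap W=0$ and $S'\cap U=0$. The complement of this set has codimension $\ge2$, since $d,e\ge2$.

So $\Sigma$ defines a section of $\OO_{\mathcal Z}(1,1)$. By the Borel--Weil theorem these sections form an irreducible representation. Hence they all come from $V_i^*\ot V_i$, which gives $T$.
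\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
For $a\ge1$ let $\cK_i^a\subset L^*\ot S^aE_i^*$ be the space of all $k$ such that $\nabla k(x)=C_x\psi$ for some $\psi$. Put $\cK^0_i=L^*$. Define $\cK_j^{*b}\subset N^*\ot S^bE_j^*$ dually.

For $a\le s+1$, every element of $\cK_i^a$ has the form $\eta(\exp(v)x)$, with $\eta\in(\wt V^{a-1})^*$. Indeed, this is clear for $a\le1$. For $a\ge2$ it follows from Lemma \ref{lem:prol} if $d_i\ge2$, and from the definitions (c) and (d) if $d_i=1$. The dual statement holds too. Taking $T$ of rank one, we see that every element of $\cK_i^a\ot\cK_j^{*b}$ with $a+b=\nu$ is a $\Sigma_T$.

Decompose $\Sigma$ according to its multidegree in $E_1,\dots,E_t$. Lemma \ref{lem:cubic} applies to any three arguments of $\Sigma$, the others being fixed. By part (i), the components involving three or more blocks vanish.

Consider the component of bidegree $(a,b)$ in $E_i$ and $E_j$, with $a,b\ge1$. Choose an argument $h$ in $E_i$ and an argument $l$ in $E_j$. By part (ii), the component is $\Sigma'+\Sigma''$, with
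\[
\Sigma'\in\bJ_h\cap\bJ_l^*,\qquad\Sigma''\in\bJ^*_h\cap\bJ_l.
\]
This decomposition is unique, since $\bJ_h\cap\bJ_l=0$. By part (ii) again, it does not change if we change $h$ or $l$. Hence $\Sigma'$ and $\Sigma''$ are symmetric in each group of arguments. So $\Sigma'\in\cK_i^a\ot\cK_j^{*b}$ and $\Sigma''\in\cK_j^b\ot\cK_i^{*a}$.

There remain the restrictions $\Sigma|E_i$. If $d_i,e_i\ge2$, use Lemma \ref{lem:block}. If $d_i=1$, then $C_x$ acts on $E_i$ as a scalar $c(x)$, and
\[
\Sigma(x,\xi)=c(x)\Sigma(x_0,\xi)+\Sigma(x-c(x)x_0,\xi).
\]
The first summand lies in $\cK_i^\nu\ot N^*$ and the second in $L^*\ot\cK_i^{*\nu}$. The case $e_i=1$ is dual.
\end{proof}

\section{Decomposition into joins and uniqueness of Scorza examples}\label{sec:main}

Two varieties have \emph{contact of order $s$ along $\Lambda$} if their families of Gauss fibres and of tangent spaces, suitably parametrized, have the same Taylor expansions up to degree $s$ at $\Lambda$.

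\begin{thm}\label{thm:main}
Let $X$ be a variety with degenerate Gauss image whose foci are in general position. Then $m_i\in\{1,2,4\}$ for all $i$, and the following hold.
\begin{itemize}
\item[(i)] For every $s$, the variety $X$ has contact of order $s$ along a general Gauss fibre with a variety derived from the join of the models $Y_1,\dots,Y_t$ of {\rm\S\ref{sec:foci}}.
\item[(ii)] If $F_\Lambda$ or $F^*_\Lambda$ has no linear component, then $X$ is derived from a join of projective varieties $X_1,\dots,X_t$, where:
\begin{itemize}
\item[-] if $d_i=1$, then $X_i$ has dimension $e_i$ and non-degenerate Gauss map;
\item[-] if $e_i=1$, then $X_i$ is a hypersurface, dual to a variety of dimension $d_i$ with non-degenerate Gauss map;
\item[-] if $d_i,e_i\ge2$, then $X_i=D_{m_i}(d_i,e_i)$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
The values of $m_i$ were found in Proposition \ref{prop:dec}.

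(i) Let $\theta=1+T_1+T_2+\cdots$ be an automorphism of $\wt V$, with $T_j$ lowering degrees by $j$. Consider the system of $\theta J_s$ for the splitting $\wt V^{<0}\oplus\wt V^0\oplus\wt V^{>0}$. Its restriction to $L$ and $N$ is the system of a variety $X_\theta\subset\PP(V)$ derived from $\theta J_s$. Here $\Pi$ is given by $L\oplus\wt V^{\ge0}$, and $\Pi_0$ by the annihilator of $N$ in $\wt V^{>0}$.

Give $T_j$ weight $j$. Rescaling $v$ amounts to conjugating $\theta$ by the grading. So the terms of degree $a$ in the system of $X_\theta$ are polynomials of weight $a-1$ in the $T_j$.

Let $T$ lower degrees by $\nu-2\ge1$, and put $\theta'=(1+T)\theta$. By the previous remark, the systems of $X_\theta$ and $X_{\theta'}$ agree in degrees $<\nu-1$. To compute the form of Lemma \ref{lem:compare}, write $\tilde x'=(1+T)y$ with $y\in\theta\exp(v)\wt V^{<0}$. Then $\la\tilde\xi,\tilde x'\ra=\la\tilde\xi,Ty\ra$. The term of degree $\nu$ has weight $\nu-2$, which is already the weight of $T$. So this term is $\Sigma_T$. Normalizing the two systems changes their difference in degree $\nu-1$ by a pair $(C_xZ,D_\xi Z)$, and does not affect this conclusion.

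The normalized systems of $X$ and $X_\theta$ always agree in degree $1$. Suppose that they agree in degrees $<\nu-1$, where $3\le\nu\le s+1$. Their difference gives an admissible form of degree $\nu$, which is some $\Sigma_T$ by Proposition \ref{prop:linear}. After replacing $\theta$ by $(1+T)\theta$, this form is zero. The difference in degree $\nu-1$ is then $(C_xZ,D_\xi Z)$, and $Z=0$ by the normalization. This proves (i) by induction.

If all $d_i,e_i\ge2$, then $\wt V$ does not depend on $s$ and has degrees $-1,0,1$. So $T=0$ for $\nu\ge5$, the process stops, and $X=X_\theta$. Note that so far we have used only the system of $X$, so these conclusions also hold for analytic germs.

\smallskip
(ii) By duality we may assume that all $e_i\ge2$. If $x\in L_0$, the dual of Lemma \ref{lem:prol}, applied to the lowest term of $f_x$, gives $f_x=0$. So $X$ is a cone with vertex $\PP(L_0)$, and we may assume $L_0=0$. Then $L\subset\wt L:=\bigoplus\wt L_i=\wt V^{<0}$.

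\smallskip
\emph{Step 1: $X$ is a linear section of a larger germ $X^\sharp$.} For $y\in\wt L$ consider the linear equations
\[
\la df^*_\xi\wedge df_y\ra=0\quad(\xi\in N),\qquad f_y(0)=0,\quad df_y(0)=y .
\]
The variety $\theta J_s$ found in (i) provides a solution up to degree $s$. This solution is unique, by the dual of Lemma \ref{lem:prol}. Letting $s$ grow, we get a formal solution.

Differentiating the equations gives a linear system for the second derivatives of $f_y$, which is injective at $0$ by the same lemma. So the second derivatives are linear functions of the first ones, with holomorphic coefficients. Hence the formal solution converges.

We have obtained a system for the pair $(\wt L,N)$ which extends that of $X$. It defines a germ $X^\sharp$ in $\PP(V^\sharp)$, where $V^\sharp=\wt L\oplus M\oplus Q$. Its fibres $L_v^\sharp$ satisfy $L_v^\sharp\cap V=L_v$ and $L_v^\sharp+V=V^\sharp$. For every $s$, the germ $X^\sharp$ has contact of order $s$ with a projection of some $\theta J_s$, no section being taken.

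\smallskip
\emph{Step 2: $X^\sharp$ is a projection of a join.} Choose $x_1\in L$ such that $C_{x_1}$ has disjoint spectra on the $E_i$. Let $E_i(v)$ be the corresponding spectral subspaces of $df_{x_1}(v)$, and put
\[
L_i(v)=\{\tilde y\in L^\sharp_v : df_y(v)\text{ vanishes on }E_j(v)\text{ for all }j\ne i\}.
\]
For the projections of $\theta J_s$, these are the fibres of the factors of the join. So they have the following properties:
\begin{itemize}
\item[-] $\dim L_i(v)=\dim\wt L_i$;
\item[-] $L_i(v)$ has zero derivative along $E_j(v)$ for $j\ne i$;
\item[-] $L_i(v)$ and its first derivatives span a space of dimension $\dim\wt L_i+\dim E_i$.
\end{itemize}
Near $0$, these properties are expressed in turn by the vanishing of holomorphic functions of finitely many derivatives of the system. For $X^\sharp$ these functions vanish to every order at $0$. So $X^\sharp$ has the same properties.

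Consequently the parameter space is locally a product $B_1\times\dots\times B_t$, the space $L_i$ depends only on the factor $B_i$, and $L^\sharp_v=\bigoplus L_i(v)$. The spaces $L_i$ are the Gauss fibres of a germ $X_i^\sharp$. The germ $X^\sharp$ is the image of the join of the $X_i^\sharp$, under a linear map which is injective on the tangent spaces.

\smallskip
\emph{Step 3: the factors.} Let $d_i\ge2$. The fibre of $X_i^\sharp$ is $\wt L_i$, and its second fundamental forms include those coming from $N$. So its foci are in general position, with $t=1$. By the last paragraph of the proof of (i), it is a linear image of $D_{m_i}(d_i,e_i)$.

Let $d_i=1$. Then $X_i^\sharp$ is a germ of dimension $e_i$, and one of its second fundamental forms is non-degenerate. We must show that its Zariski closure $X_i$ has the same dimension.

Fix $b\in\prod_{j\ne i}B_j$ and put $L'=\bigoplus_{j\ne i}L_j(b)$. Then $V+L'=V^\sharp$, and $L'\cap V$ is the focal hyperplane $G_i$ of all the fibres $L_v$ with $v\in B_i\times\{b\}$. These are the only nearby fibres with this focal hyperplane, because $C_x$ is invertible on $\bigoplus_{j\ne i}E_j$ for general $x\in G_i$. So they sweep out an open part of an algebraic subvariety of $X$. The image of this part in $V/(L'\cap V)=V^\sharp/L'$ is also the image of $X^\sharp_i$.

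Therefore the projection of $X_i$ from $L'$ has dimension $e_i$. At a point of $X_i^\sharp$ which is smooth on $X_i$, the affine tangent spaces then satisfy
\[
\hat T X_i\subset\hat T X_i^\sharp\oplus L'\qquad\text{for every }b .
\]
Take $z\in\hat TX_i$, and let $y(b)\in L'$ be its second component. The derivatives of $y(b)$ lie in $\hat TX_i^\sharp$. Modulo $L_v^\sharp$ they also lie in the sum of the tangent spaces of the other factors, so they are zero modulo $L_v^\sharp$. No non-zero element of $L'$ has this property, since $\wt L_j$ acts faithfully on $E_j$. So $y(b)=0$, and $\dim X_i=e_i$.

Finally, $X$ is derived from the join of the $X_i$. One takes for $\Pi$ the inverse image of $V$, and for $\Pi_0$ the kernel of the map to $V^\sharp$.
\end{proof}

If $F_\Lambda$ is reduced, each of its components belongs to a single composition factor $U\ot W$, and $\dim W=1$. So each component is linked with exactly one component of $F^*_\Lambda$, which is a hyperplane. In the setting of \cite{AG1} we thus obtain the following statement, together with its dual.

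\begin{cor}\label{cor:reduced}
Let $X$ be dually non-degenerate, with $F_\Lambda$ reduced and without linear components. Suppose that distinct components are linked with distinct hyperplanes, and that any three components meet in codimension $3$. Then $X$ is derived from a join of hypersurfaces. \qed
\end{cor}

At the other extreme, suppose that there is just one focal component.

\begin{cor}\label{cor:scorza}
Let $X$ be dually non-degenerate. Suppose that $(F_\Lambda)_{red}$ and $(F_\Lambda^*)_{red}$ are $m$-smooth, with $m\ge1$, and have degrees $d,e\ge2$. Then $r\ge mde$. If equality holds, then $m\in\{1,2,4\}$ and, provided {\rm(P4)} holds, $X$ is derived from $D_m(d,e)$.
\end{cor}

\begin{proof}
Both hypersurfaces are irreducible, so $t=1$ and $r=m_1de$. If $m_1\le m$, Proposition \ref{prop:dec} applies. It shows that $G_1$ is defined by a symmetric determinant, a determinant or a Pfaffian of linear forms, according as $m_1=1,2,4$. Such a hypersurface is singular along a locus of codimension $\le m_1+2$ in $L$, so it is not $(m_1+1)$-smooth. Hence $m=m_1$, and Theorem \ref{thm:main}(ii) applies.
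\end{proof}

\section{Examples and limits of the structure theorem}\label{sec:examples}

\begin{ex}\label{ex:converse}
\emph{The converse of the theorem.} Take any join whose factors are of the following kinds: varieties $D_m(d,e)$ with $d,e\ge2$; varieties whose second fundamental form has a non-zero integral discriminant; duals of the latter; developables of Gauss rank one. Derive $X$ from it by a general section and a general projection, keeping fibres of dimension $\ge5$ and codimension $\ge6$.

The focal components of $X$ are general linear sections of cones over those of the factors, and likewise for $X^*$. The generic determinant or Pfaffian of type $m$ is singular in codimension $m+2$ in its ambient space. A general symmetric determinantal surface has only nodes. By Bertini's theorem the foci of $X$ are in general position. In particular, every list of triples $(d_i,e_i,m_i)$ allowed by (P2) and Proposition \ref{prop:dec} occurs.
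\end{ex}

\begin{ex}
\emph{Linear components on both sides.} Let $z_0,\dots,z_5$ be distinct non-zero rational numbers. For $j\in\mathbb Z$ put
\[
\psi_j(u,v)=\big(z_a^j\exp(z_au+v/z_a)\big)_{0\le a\le 5}.
\]
Then $\partial_u\psi_j=\psi_{j+1}$ and $\partial_v\psi_j=\psi_{j-1}$, and any six consecutive $\psi_j$ are independent. The lines $\la\psi_0,\psi_1\ra$ form an orbit of an algebraic torus, so they sweep out an algebraic threefold $X\subset\PP^5$. Its tangent space along such a line is spanned by $\psi_{-1},\dots,\psi_2$. At the point $\lambda\psi_0+\mu\psi_1$, the second fundamental form is
\[
\mu\,\xi(\psi_3)\,du^2+\lambda\,\xi(\psi_{-2})\,dv^2.
\]
So the foci are in general position, with $t=2$ and $d_i=e_i=m_i=1$.

We claim that $X$ is not derived from a join of two varieties of Gauss rank one. Suppose that it is. The fibres of the join can be written $L_1(u)\oplus L_2(v)$, and $\psi_0$ lifts to a vector $\chi_1+\chi_2$ of this space. The projection is injective on tangent spaces, so the lift satisfies the equation $\partial_u\partial_v\psi_0=\psi_0$. Hence so does $\chi_1$.

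The vectors $\partial_v^j\chi_1,\dots,\partial_v\chi_1,\chi_1$ lie in $L_1(u)$, and each is the $u$-derivative of the preceding one. For $j=\dim L_1$ they are dependent, so their span is stable under $\partial_u$. Thus $\partial_u^2\chi_1\in L_1(u)$. Clearly $\partial_u^2\chi_2\in L_2(v)$. It follows that $\psi_2\in\la\psi_0,\psi_1\ra$, which is false.

So the assumption in Theorem \ref{thm:main}(ii) cannot be dropped.
\end{ex}

\begin{ex}
\emph{Focal conics.} Let $N=\la\xi_1,\xi_2,\xi_3\ra$ be a net of quadrics with smooth discriminant on a vector space $W$ of dimension $e\ge16$. Choosing vectors one at a time, we find a $4$-dimensional subspace $W_0$ which is isotropic for the whole net. Let $\Psi(y)\in W_0$ be the contraction of a generator of $\bigwedge^4W_0$ with the three linear forms $\xi_j(y,\cdot)$. This cubic map satisfies \eqref{eq:psi} and is invariant under translation by $W_0$.

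It is not zero. Otherwise all the maps $N\to W_0^*$, $\xi\mapsto\xi(y,\cdot)$, have rank $<3$. The kernel and the cokernel of one of maximal rank give $\xi\ne0$ and $0\ne w\in W_0$ with $\xi(w,\cdot)=0$. Since $w$ is a base point of the net, the discriminant is then singular at $\xi$.

Let $F\subset\PP^{2e+5}$ be the closure of the set of points
\[
\big(1,\ z,\ z^2,\ y,\ zy+\Psi(y),\ \xi_1(y,y),\ \xi_2(y,y),\ \xi_3(y,y)\big),\qquad z\in\CC,\ y\in W .
\]
For $v_1,v_2\in W$, substitute $y=v_1+zv_2-z^2\Psi(v_2)$. All coordinates become polynomials of degree $\le2$ in $z$. So two general points of $F$ lie on a conic, and the secant variety $X$ of $F$ is swept out by the planes of these conics. By Terracini's lemma, the tangent space to $X$ is constant along each plane.

At $v=0$ the operators $C_x$ and $D_\xi$ are the same as for $\Psi=0$, that is, the same as for a projection of $D_1(2,e)$. Near $v=0$ the module $E$ remains simple, and the dimensions of the two commuting algebras cannot drop. Hence $X$ has $t=1$, $m_1=1$, $d_1=2$ and $e_1=e$, and both reduced focal curves are smooth. Conditions (P1)--(P3) hold.

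The conics of $F$ are the solutions of $y''=-2\Psi(y')$. If $X$ were derived from $D_1(2,e)$, they would locally be the images of the lines of $\PP^{e+1}$ under a change of the coordinates $(z,y)$. In any coordinates, the part of the differential equations of the lines which is cubic in $y'$ is proportional to $y'$. This is not true of $\Psi$. So (P4) cannot be omitted, and $X$ is a further answer to the question of Akivis and Goldberg.
\end{ex}

\end{document}
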